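\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\PP{{\mathbf P}}
\def\one{{\mathbf 1}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cW{\mathcal{W}}
\def\frm{\mathfrak{m}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[One-point Seshadri criteria]{One-point Seshadri criteria for adjoint bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

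\begin{abstract}
Let $L$ be an ample line bundle on a smooth projective variety in positive characteristic. We show that if the Frobenius-Seshadri constant of $L$ at one point $x$ exceeds $r+\ell+1$, then the sections of the adjoint bundle that vanish on any given subscheme of length $r$ away from $x$ separate $\ell$-jets at $x$. Nothing is assumed about the local positivity of $L$ along the subscheme. This strengthens a theorem of Musta\c{t}\u{a} and Schwede, and it determines exactly which lower bounds on Frobenius-Seshadri constants force the adjoint bundle to separate finite schemes with components of given lengths. For smoothable subschemes we prove a sharp analogue for the usual Seshadri constant, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 1$ over an algebraically closed field $k$, and let $L$ be an ample line bundle on $X$. We say that a line bundle $A$ \emph{separates} a finite subscheme $Z$ if $H^0(X,A)\to H^0(Z,A\vert_Z)$ is onto. Demailly's Seshadri constant $\epsilon(L;x)$ is the supremum of the ratios $j/m$ such that $L^m$ separates the subscheme defined by $\frm_x^{j+1}$, where $\frm_x$ is the ideal of the point $x$. When $k$ has characteristic $p>0$, Musta\c{t}\u{a} and Schwede \cite{MS} defined the Frobenius-Seshadri constant $\epsilon_F(L;x)$ as the supremum of the ratios $(p^e-1)/m$ such that $L^m$ separates the subscheme defined by the Frobenius power $\frm_x^{[p^e]}$.

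Their main result \cite[Theorem~3.1]{MS} says that $\omega_X\otimes L$ separates $N$ distinct points $x_1,\ldots,x_N$ if $\epsilon_F(L;x_i)>N$ for all $i$, and that it is very ample if $\epsilon_F(L;x)>2$ for all $x$. Murayama treated higher jets at one point in \cite{Mur18}, thereby extending to characteristic $p$ the criterion $\epsilon(L;x)>n+\ell$ of \cite{Dem}. His preprint \cite{Mur24} deals with jets at several points, $F$-injective singularities, and big divisors. In particular, it states that $\omega_X\otimes L$ is $\ell$-jet ample at a finite set if $\epsilon(L;x)>n+\ell$ at all points of the set.

These criteria ask for positivity at each of the points involved. However, Seshadri constants can be large at one point and very small at another. We show that a bound at one point is enough to separate that point from all the others. The following is our main result (see Theorem~\ref{main}, Corollary~\ref{ordered}, and Theorem~\ref{optimal}).

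\begin{theoremA}
Suppose that $k$ has positive characteristic.
\begin{enumerate}
\item[i)] If $\epsilon_F(L;x)>r+\ell+1$, then for every subscheme $W\subset X\smallsetminus\{x\}$ of length $r$, the sections of $\omega_X\otimes L$ that vanish on $W$ separate $\ell$-jets at $x$.
\item[ii)] Let $Z_1,\ldots,Z_N$ be subschemes of lengths $r_1,\ldots,r_N$, supported at distinct points $x_1,\ldots,x_N$. If
$$\epsilon_F(L;x_i)>r_1+\ldots+r_i\quad\text{for every }i,$$
then $\omega_X\otimes L$ separates $Z_1\cup\ldots\cup Z_N$.
\item[iii)] In every dimension $n\geq 2$, any system of lower bounds for the $\epsilon_F(L;x_i)$ that guarantees the conclusion of {\rm ii)} for all subschemes of these lengths is, after reordering the points, at least as strong as the one in {\rm ii)}.
\end{enumerate}
\end{theoremA}

For $N$ reduced points, the bounds $(N,N,\ldots,N)$ of \cite{MS} are thus replaced by $(1,2,\ldots,N)$. The method of \cite{MS}, through Proposition~2.16 of that paper, also covers the case $\sum_i\epsilon_F(L;x_i)^{-1}<1$. This condition implies ours once the constants are put in increasing order, while ours allows the sum to approach $1+\frac12+\ldots+\frac1N$.

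Since $\epsilon_F(L;x)\geq\epsilon(L;x)/n$, the conclusion of Theorem~A~i) holds if $\epsilon(L;x)>n(r+\ell+1)$. A different argument gives a much better bound. Recall that a finite subscheme is \emph{smoothable} if it is a flat limit of reduced ones. Reduced schemes, curvilinear schemes, and local complete intersections are examples.

\begin{theoremB}
Let $k$ have arbitrary characteristic, let $\epsilon=\epsilon(L;x)$, and let $W\subset X\smallsetminus\{x\}$ be a subscheme of length $r$. Suppose that $W$ is smoothable or that $n\leq 3$. If
$$\epsilon-\frac{\epsilon^n}{(L^n)}>n+r+\ell-1,$$
and in particular if $\epsilon>n+r+\ell$, then the sections of $\omega_X\otimes L$ that vanish on $W$ separate $\ell$-jets at $x$.
\end{theoremB}

This is sharp for all $n$, $r$, and $\ell$. Theorem~\ref{usual} also contains a version for fat points. On complex surfaces, an inequality of this shape comes out of the method of Reider \cite{Rei} and Beltrametti--Sommese \cite{BS}, together with the Hodge index theorem. For $r=0$ in characteristic zero, the boundary case $\epsilon=n+\ell$, $(L^n)>\epsilon^n$ is in \cite[\S 1]{EKL}. In contrast with Theorem~A, we do not obtain the sharp bound for every $W$. When $n\geq 4$ and $W$ is not smoothable, we prove the conclusion under the assumption $\epsilon>n+r\sqrt{n}+\ell$, and we do not know whether the factor $\sqrt n$ can be removed.

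As in \cite{MS}, our sections are traces under Frobenius of sections of $\omega_X\otimes L^q$, with $q=p^e$. The new problem is to find, with no information at $W$, a section of a small power of $L$ that lies in $I_W^{[q]}$ but not in $\frm_x^{[q]}$. We do this by counting dimensions, using multiplication by a section that vanishes at $x$ and is invertible along $W$. A similar use of a nonzerodivisor appears in the bound of Ranestad and Schreyer for the rank of a form \cite{RS}. For Theorem~B we multiply together many sections with prescribed initial monomials, in the manner of the basis type divisors of \cite{FO} and \cite{AZ}. We also use the comparison between symbolic and Frobenius powers from \cite{HH}, which was recently applied to points in projective space in \cite{HS}. The term involving $(L^n)$ comes from an infinitesimal Newton-Okounkov body; see \cite{KL} for the relation between these bodies and jets.

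Section~2 fixes notation and recalls the trace map. Section~3 contains the results on Frobenius-Seshadri constants, and Section~4 those on the usual Seshadri constants. In Section~5 we give the examples that show optimality.

\section{Definitions and basic facts}

We keep $X$, $L$, and $n$ as in the Introduction. Points are closed, $I_Z$ is the ideal of a subscheme $Z$, and $r$ and $\ell$ are nonnegative integers. If $A$ is a line bundle and $W$ is a finite subscheme not containing $x$, we say that $I_W\otimes A$ \emph{separates $\ell$-jets at $x$} if
$$H^0(X,I_W\otimes A)\to H^0(X,A\otimes\cO_X/\frm_x^{\ell+1})$$
is onto. Let $s(L^m;x)$ be the largest $j$ such that $L^m$ separates $j$-jets at $x$. In any characteristic we have
\begin{equation}\label{eq_seshadri}
\epsilon(L;x)=\lim_{m\to\infty}\frac{s(L^m;x)}{m}=\inf_{C\ni x}\frac{(L\cdot C)}{{\rm mult}_x(C)}\leq (L^n)^{1/n},
\end{equation}
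where $C$ runs over the integral curves through $x$, and the limit is also a supremum (see \cite[\S 5.1]{Laz} and \cite[\S 2]{MS}).

The next lemma is a variant of \cite[Remark~2.10]{MS}.

\begin{lemma}\label{regularity}
There is $m_0\geq 1$ such that $L^j$ and $\omega_X\otimes L^j$ are globally generated for $j\geq m_0$, and such that the following holds. If $L^m$ separates a finite subscheme $Z$, with $m\geq 0$, and if $d\geq m+m_0$, then $L^d$ and $\omega_X\otimes L^d$ separate $Z$, and $I_Z\otimes L^d$ is globally generated.
\end{lemma}

\begin{proof}
Choose $m_1\geq 1$ such that for $j\geq m_1$ the bundle $L^j$ is very ample with no higher cohomology, and $\omega_X\otimes L^j$ is globally generated. Multiplying by a section that vanishes at no point of $Z$, we see that $L^j$ and $\omega_X\otimes L^j$ separate $Z$ for $j\geq m+m_1$. Hence $H^i(X,I_Z\otimes L^j)=0$ for such $j$ and all $i\geq 1$. For $d\geq m+(n+1)m_1$, the sheaf $I_Z\otimes L^d$ is therefore $0$-regular with respect to $L^{m_1}$, and so it is globally generated. We take $m_0=(n+1)m_1$.
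\end{proof}

\begin{lemma}\label{jets}
Let $0<\epsilon'<\epsilon(L;x)$.
\begin{enumerate}
\item[i)] There is a constant $c_0$ such that $L^t$ and $\omega_X\otimes L^t$ separate $j$-jets at $x$ whenever $t\geq j/\epsilon'+c_0$.
\item[ii)] There are positive integers $b$ and $d$ with $b/d>\epsilon'$ such that $\frm_x^b\otimes L^d$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq_seshadri}) we have $s(L^m;x)\geq\epsilon'm$ for $m\gg 0$, so i) follows from Lemma~\ref{regularity}. For ii), apply the same lemma with $b=s(L^m;x)+1$ and $d=m+m_0$, where $m\gg 0$.
\end{proof}

Given $x\in X$, we fix a regular system of parameters $y_1,\ldots,y_n$ and a generator of $L$ at $x$. We trivialize the powers of $L$ by the powers of this generator, and $\omega_X$ by $dy_1\wedge\ldots\wedge dy_n$. Sections of $L^t$ and of $\omega_X\otimes L^t$ then have expansions $\sum c_\alpha y^\alpha$, with $\alpha\in\ZZ_{\geq 0}^n$. We write $|\alpha|=\alpha_1+\ldots+\alpha_n$ and $\one=(1,\ldots,1)$.

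For the rest of this section, suppose that ${\rm char}(k)=p>0$. We always write $q=p^e$. The ideal $J^{[q]}$ is generated by the $q$-th powers of the local sections of $J$, and a line bundle \emph{separates $q$-Frobenius jets at $x$} if it separates the subscheme defined by $\frm_x^{[q]}$. The Frobenius morphism $F$ of a smooth variety is flat \cite{Kunz}. Pulling back a composition series of $\cO_W$, we get for every finite subscheme $W$
\begin{equation}\label{eq_length}
{\rm length}(\cO_X/I_W^{[q]})=q^n\cdot{\rm length}(W).
\end{equation}

We use two results from \cite{MS}, namely Lemma~2.5 and Proposition~2.12 of that paper.

\begin{proposition}\label{from_MS}
Let $x\in X$ and $m,e\geq 1$.
\begin{enumerate}
\item[i)] If $L^m$ separates $q$-Frobenius jets at $x$, then $L^{m(q^j-1)/(q-1)}$ separates $q^j$-Frobenius jets at $x$ for every $j\geq 1$.
\item[ii)] We have $\epsilon(L;x)/n\leq\epsilon_F(L;x)\leq\epsilon(L;x)$.
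\end{enumerate}
\end{proposition}

Finally, let $T^e\colon F^e_*\omega_X\to\omega_X$ be the trace of the $e$-th iterate of Frobenius (see \cite[\S 3]{MS}). It is additive and satisfies $T^e(a^q\eta)=aT^e(\eta)$. Twisting by $L$, we obtain for every ideal $J$ a map
\begin{equation}\label{eq_trace_global}
T^e\colon H^0(X,J^{[q]}\otimes\omega_X\otimes L^q)\to H^0(X,J\otimes\omega_X\otimes L).
\end{equation}
On expansions at $x$ it is given by
\begin{equation}\label{eq_trace_local}
T^e\Big(\sum_\alpha c_\alpha y^\alpha\Big)=\sum_\beta c_{q\beta+(q-1)\one}^{1/q}\,y^\beta.
\end{equation}

\section{Frobenius-Seshadri constants and finite subschemes}

Throughout this section $k$ has characteristic $p>0$.

\begin{theorem}\label{main}
Let $x\in X$ and let $W\subset X\smallsetminus\{x\}$ be a finite subscheme of length $r$. If $\epsilon_F(L;x)>r+\ell+1$, then $I_W\otimes\omega_X\otimes L$ separates $\ell$-jets at $x$.
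\end{theorem}

We first record two consequences.

\begin{corollary}\label{ordered}
Let $Z_1,\ldots,Z_N$ be subschemes of lengths $r_1,\ldots,r_N\geq 1$, supported at distinct points $x_1,\ldots,x_N$. If $\epsilon_F(L;x_i)>r_1+\ldots+r_i$ for every $i$, then $\omega_X\otimes L$ separates $Z_1\cup\ldots\cup Z_N$.
\end{corollary}

\begin{proof}
We have $\frm_{x_i}^{r_i}\subseteq I_{Z_i}$. By the theorem with $\ell=r_i-1$, the sections vanishing on $Z_1\cup\ldots\cup Z_{i-1}$ surject onto $H^0(Z_i,\omega_X\otimes L\vert_{Z_i})$. We can therefore prescribe a section on $Z_1,\ldots,Z_N$ successively.
\end{proof}

\begin{corollary}\label{embedding}
Let $\phi$ be the rational map defined by $\omega_X\otimes L$. If $\epsilon_F(L;x)>2$, then $x$ is not a base point, $\phi$ is unramified at $x$, and no other point outside the base locus is mapped to $\phi(x)$.
\end{corollary}

\begin{proof}
Apply the theorem with $(r,\ell)=(0,1)$ and with $(r,\ell)=(1,0)$.
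\end{proof}

The main step in the proof of Theorem~\ref{main} is the following lemma.

\begin{lemma}\label{count}
Suppose that $L^d$ separates $q$-Frobenius jets at $x$ and that $\frm_x^{[q]}\otimes L^d$ is globally generated. For every subscheme $W\subset X\smallsetminus\{x\}$ of length $r$, there is $f\in H^0(X,I_W^{[q]}\otimes L^{rd})$ whose germ at $x$ does not lie in $\frm_x^{[q]}$.
\end{lemma}

\begin{proof}
For $r=0$ take $f=1$. Suppose that $r\geq 1$. By hypothesis, we can choose
\begin{itemize}
\item a section $s\in H^0(X,\frm_x^{[q]}\otimes L^d)$ that vanishes at no point of $W$,
\item a section $u\in H^0(X,L^d)$ that does not vanish at $x$,
\item a subspace $U\subseteq H^0(X,L^d)$ that maps isomorphically onto $\cO_X/\frm_x^{[q]}$.
\end{itemize}
Consider the linear map $U^{\oplus r}\oplus k\to H^0(X,L^{rd})$ given by
$$(g_0,\ldots,g_{r-1},c)\mapsto G=\sum_{j=0}^{r-1}s^ju^{r-1-j}g_j+cs^r.$$
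Its source has dimension $rq^n+1$. By (\ref{eq_length}), there is a nonzero element of the source for which $G$ is a section of $I_W^{[q]}\otimes L^{rd}$. The $g_j$ are not all zero, because $s$ is invertible along $W$.

Let $j$ be the least index with $g_j\neq 0$. Then $G=s^jG'$, where $G'\in H^0(X,L^{(r-j)d})$ is congruent to $u^{r-1-j}g_j$ modulo $s$. At $x$ we have $s\in\frm_x^{[q]}$ and $g_j\notin\frm_x^{[q]}$, while $u$ is a unit. Hence $G'\notin\frm_x^{[q]}$. Since $s$ is invertible along $W$, the section $G'$ still lies in $I_W^{[q]}$. We take $f=u^jG'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $R=r+\ell+1$. There are $m$ and $q$ such that $L^m$ separates $q$-Frobenius jets at $x$ and $(q-1)/m>R$. By Proposition~\ref{from_MS}~i), we can make $q$ arbitrarily large without changing this ratio. We may thus assume that $q-Rd\geq m_0$, where $d=m+m_0$ and $m_0$ is as in Lemma~\ref{regularity}. By that lemma, $d$ satisfies the hypotheses of Lemma~\ref{count}. Let $f\in H^0(X,I_W^{[q]}\otimes L^{rd})$ be the resulting section, and choose $h\in H^0(X,\omega_X\otimes L^{q-Rd})$ not vanishing at $x$.

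Write $\frb=\frm_x^{[q]}$. We first show, as in \cite[Lemma~3.3]{MS}, that the map
\begin{equation}\label{eq_higher}
H^0(X,L^{(\ell+1)d})\to\cO_X/\frb^{\ell+1}
\end{equation}
is onto. The $\cO_X/\frb$-module $\frb^i/\frb^{i+1}$ is generated by products of $i$ global sections of $\frb\otimes L^d$, and $H^0(X,L^d)$ surjects onto $\cO_X/\frb$. Therefore $H^0(X,\frb^i\otimes L^{(i+1)d})$ surjects onto $\frb^i/\frb^{i+1}$. After multiplying by a section of $L^{(\ell-i)d}$ that does not vanish at $x$, we get the same for $H^0(X,\frb^i\otimes L^{(\ell+1)d})$, for $0\leq i\leq\ell$. This proves the surjectivity of (\ref{eq_higher}).

Now define $\Psi\colon\cO_{X,x}\to\cO_{X,x}$ by $\Psi(g)=T^e(fhg)$. This map is additive and $\Psi(a^qg)=a\Psi(g)$. Its image is therefore an ideal, and it takes $\frb^{\ell+1}=(\frm_x^{\ell+1})^{[q]}$ into $\frm_x^{\ell+1}$. Since $fh\notin\frb$, the expansion of $fh$ contains a monomial $y^\alpha$ with all $\alpha_i\leq q-1$. By (\ref{eq_trace_local}), the element $\Psi(y^{(q-1)\one-\alpha})$ is a unit. Hence $\Psi$ induces a surjection
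$$\cO_X/\frb^{\ell+1}\to\cO_X/\frm_x^{\ell+1}.$$

For $g\in H^0(X,L^{(\ell+1)d})$, the product $fhg$ is a global section of $I_W^{[q]}\otimes\omega_X\otimes L^q$. By (\ref{eq_trace_global}), its trace is a global section of $I_W\otimes\omega_X\otimes L$. Since (\ref{eq_higher}) is onto, these traces realize all $\ell$-jets at $x$.
\end{proof}

\section{Usual Seshadri constants and finite subschemes}

In this section $k$ has arbitrary characteristic, unless we say otherwise. We fix $x\in X$ and write $\epsilon=\epsilon(L;x)$. For a real number $\rho\geq 0$, we consider the condition
\begin{equation}\label{eq_condition}
\epsilon-\frac{\epsilon^n}{(L^n)}>n+\rho+\ell-1.
\end{equation}
By (\ref{eq_seshadri}), it holds if $\epsilon>n+\rho+\ell$. It also holds if $\epsilon=n+\rho+\ell$ and $(L^n)>\epsilon^n$.

\begin{theorem}\label{usual}
Let $W\subset X\smallsetminus\{x\}$ be a finite subscheme of length $r$. Then $I_W\otimes\omega_X\otimes L$ separates $\ell$-jets at $x$ in each of the following cases.
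\begin{enumerate}
\item[i)] $W$ is smoothable and {\rm (\ref{eq_condition})} holds with $\rho=r$.
\item[ii)] $n\leq 3$ and {\rm (\ref{eq_condition})} holds with $\rho=r$.
\item[iii)] $I_W=\prod_i\frm_{w_i}^{\ell_i+1}$ for distinct points $w_i$ and integers $\ell_i\geq 0$, and {\rm (\ref{eq_condition})} holds with $\rho=\sum_i(1+\ell_i/n)^n$.
\item[iv)] $\epsilon>n+r\sqrt{n}+\ell$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{ordered_usual}
If $x_1,\ldots,x_N$ are distinct points such that $\epsilon(L;x_i)>n+i-1$ for every $i$, then $\omega_X\otimes L$ separates them. Moreover, the conclusion of Corollary~\ref{embedding} holds at every point $x$ with $\epsilon(L;x)>n+1$.
\end{corollary}

\begin{proof}
Argue as for Corollaries~\ref{ordered} and \ref{embedding}, using part i) of the theorem.
\end{proof}

The proof of the theorem keeps track of initial monomials. We order $\ZZ_{\geq 0}^n$ first by $|\alpha|$ and then lexicographically. For a nonzero section $f$, let $\nu(f)$ be the least exponent in its expansion at $x$. Then $\nu(fg)=\nu(f)+\nu(g)$, and $|\nu(f)|$ is the order of $f$ at $x$. On the nonzero elements of a finite-dimensional space $V$ of sections, $\nu$ takes exactly $\dim V$ values.

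For $t\geq 0$, let $\Gamma_t$ be the set of values of $\nu$ on $H^0(X,L^t)$. Let $\tau(\alpha)$ be the least integer $t\geq 0$ such that $\alpha\in\Gamma_{t'}$ for all $t'\geq t$. By Lemma~\ref{jets}, for every positive $\epsilon'<\epsilon$ we have
\begin{equation}\label{eq_tau}
\tau(\alpha)\leq |\alpha|/\epsilon'+O(1).
\end{equation}

The next lemma takes the place of Lemma~\ref{count}. It bounds the total increase in degree that is needed to impose a finite subscheme.

\begin{lemma}\label{slab}
Suppose that $\frm_x^b\otimes L^d$ is globally generated, with $b,d\geq 1$. For $m\geq 0$, let
$$B_m=\{\alpha\in\ZZ_{\geq 0}^n\mid m\leq|\alpha|<m+b\}.$$
Let $\fra$ be the ideal of a subscheme of $X\smallsetminus\{x\}$ of finite length $\lambda$. Then for $\alpha\in B_m$ there are integers $t_\alpha\geq\tau(\alpha)$ and sections $f_\alpha\in H^0(X,\fra\otimes L^{t_\alpha})$ with $\nu(f_\alpha)=\alpha$, such that
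$$\sum_{\alpha\in B_m}\big(t_\alpha-\tau(\alpha)\big)\leq d\lambda.$$
\end{lemma}

\begin{proof}
Let $\Gamma_t(\fra)\subseteq\Gamma_t$ be the set of values of $\nu$ on $H^0(X,\fra\otimes L^t)$, and let $v(t,a)$ be the rank of
$$H^0(X,\frm_x^a\otimes L^t)\to H^0(X,L^t\otimes\cO_X/\fra).$$
We have $0\leq v(t,a)\leq\lambda$. Counting the values of $\nu$ on the source and on the kernel gives
$$v(t,a)=\#\{\alpha\in\Gamma_t\smallsetminus\Gamma_t(\fra)\mid|\alpha|\geq a\}.$$
Some section of $\frm_x^b\otimes L^d$ is invertible modulo $\fra$. Multiplication by it shows that $v(t,m)\leq v(t+d,m+b)$. For every $M$ we therefore have
\begin{align*}
\sum_{t=0}^M\#\big(B_m\cap(\Gamma_t\smallsetminus\Gamma_t(\fra))\big)&=\sum_{t=0}^M\big(v(t,m)-v(t,m+b)\big)\\
&\leq\sum_{t=0}^M\big(v(t+d,m+b)-v(t,m+b)\big)\leq d\lambda.
\end{align*}
Thus there are at most $d\lambda$ pairs $(\alpha,t)$ with $\alpha\in B_m$ and $\alpha\in\Gamma_t\smallsetminus\Gamma_t(\fra)$. In particular, for $\alpha\in B_m$ there is a least $t_\alpha\geq\tau(\alpha)$ with $\alpha\in\Gamma_{t_\alpha}(\fra)$. Every $t$ with $\tau(\alpha)\leq t<t_\alpha$ gives one of the above pairs, and the inequality follows.
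\end{proof}

We next estimate the average of $\tau$. Put
$$\sigma=\frac1n\left(\frac{n-1}{\epsilon}+\frac{\epsilon^{n-1}}{(L^n)}\right),$$
so that (\ref{eq_condition}) is equivalent to
\begin{equation}\label{eq_condition2}
n\sigma+\frac{\rho+\ell}{\epsilon}<1.
\end{equation}
With $1/\epsilon$ in place of $\sigma$, the following lemma is immediate from (\ref{eq_tau}). That weaker form is enough when $\epsilon>n+\rho+\ell$.

\begin{lemma}\label{average}
As $m\to\infty$, we have $\sum_{|\alpha|=m}\tau(\alpha)\leq(\sigma+o(1))\sum_{|\alpha|=m}|\alpha|$.
\end{lemma}

\begin{proof}
If $n=1$, then $\sigma=1/\epsilon$ and we are done by (\ref{eq_tau}). Suppose that $n\geq 2$.

The semigroup $\{(\alpha,t)\mid\alpha\in\Gamma_t\}$ generates the group $\ZZ^{n+1}$, and $|\alpha|/t$ is bounded on its nonzero elements. Let $\Delta\subset\RR_{\geq 0}^n$ be the closure of $\bigcup_{t\geq 1}\frac1t\Gamma_t$. We use two standard facts about such semigroups. First, $\Delta$ is a compact convex set of volume $\lim_t\#\Gamma_t/t^n=(L^n)/n!$ \cite[Proposition~2.1]{LM}. Second, if $K$ is a compact subset of the interior of $\Delta$, then $tK\cap\ZZ^n\subseteq\Gamma_t$ for $t\gg 0$ \cite[Theorem~1.6]{KK}. By (\ref{eq_tau}), the set $\Delta$ contains every $u\in\RR^n_{\geq 0}$ with $|u|\leq\epsilon$.

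For $u\in\RR_{\geq 0}^n$ let $\gamma(u)=\inf\{t>0\mid u\in t\Delta\}$. This function is convex and homogeneous of degree one. It lies between a positive multiple of $|u|$ and $|u|/\epsilon$, and it is continuous on the open orthant. Let $\overline{\gamma}$ be its mean value on the simplex $\Sigma=\{u\in\RR_{\geq 0}^n\mid|u|=1\}$.

We first prove the lemma with $\overline{\gamma}$ in place of $\sigma$. For small $\delta>0$, the set
$$K=\{u\in\RR^n_{\geq 0}\mid u_i\geq\delta|u|\text{ for all }i,\ \ 1-2\delta\leq\gamma(u)\leq 1-\delta\}$$
is compact and lies in the interior of $\Delta$. Suppose that $|\alpha|=m\gg 0$ and that $\alpha_i\geq\delta m$ for all $i$. For $t=\lceil\gamma(\alpha)/(1-\delta)\rceil$ we have $\alpha\in tK$, hence $\alpha\in\Gamma_t$. Since $0\in\Gamma_j$ for $j\geq m_0$, this gives $\tau(\alpha)\leq t+m_0$. The remaining $\alpha$ form a proportion $O(\delta)$ of those with $|\alpha|=m$, and they satisfy $\tau(\alpha)=O(m)$. Moreover, the average of $\gamma(\alpha/m)$ over $|\alpha|=m$ tends to $\overline{\gamma}$. Letting $m\to\infty$ and then $\delta\to 0$, we get the assertion.

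It remains to show that $\overline{\gamma}\leq\sigma$. Normalize the Lebesgue measure $\mu$ on the parallel hyperplanes $|u|=a$ by $\mu(\Sigma)=1$, and put
$$\psi(a)=\mu(\Delta\cap\{|u|=a\})^{1/(n-1)}.$$
Then $\psi(a)=a$ for $0\leq a\leq\epsilon$. By the Brunn-Minkowski inequality, $\psi$ is concave on the interval where the slice is nonempty. The subset of $\Sigma$ on which $\gamma\leq 1/a$ has measure $(\psi(a)/a)^{n-1}$. It follows that
\begin{equation}\label{eq_integrals}
(L^n)=\epsilon^n+n\int_\epsilon^\infty\psi(a)^{n-1}da,\qquad
\overline{\gamma}=\frac1\epsilon-\int_\epsilon^\infty\frac{\psi(a)^{n-1}}{a^{n+1}}\,da.
\end{equation}

Let $a_1=(L^n)/\epsilon^{n-1}\geq\epsilon$. If $a_1=\epsilon$, then $\overline{\gamma}\leq 1/\epsilon=\sigma$. Otherwise, we compare $\Delta$ with the simplex $\Delta_0$ with vertices $0,\epsilon e_1,\ldots,\epsilon e_{n-1},a_1e_n$, where the $e_i$ form the standard basis. It has the same volume as $\Delta$, and (\ref{eq_integrals}) holds also for the corresponding functions $\gamma_0$ and $\psi_0$. Here $\gamma_0$ is linear with mean value $\sigma$ on $\Sigma$, and
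$$\psi_0(a)=\max\{0,\ \epsilon(a_1-a)/(a_1-\epsilon)\}\quad\text{for }a\geq\epsilon.$$
In particular, $\psi_0$ is convex on $[\epsilon,\infty)$. If $\psi(a)>\psi_0(a)$ for some $a>\epsilon$, then $\psi-\psi_0$ is concave on $[\epsilon,a]$ and vanishes at $\epsilon$, so it is nonnegative on this interval. Hence there is $a_0\geq\epsilon$ such that $\psi\geq\psi_0$ on $[\epsilon,a_0)$ and $\psi\leq\psi_0$ on $(a_0,\infty)$. Consequently,
$$\int_\epsilon^\infty\big(\psi(a)^{n-1}-\psi_0(a)^{n-1}\big)\big(a^{-n-1}-a_0^{-n-1}\big)\,da\geq 0.$$
By (\ref{eq_integrals}), the left-hand side equals $\sigma-\overline{\gamma}$.
\end{proof}

The trace map enters through the following criterion.

\begin{lemma}\label{criterion}
Suppose that ${\rm char}(k)=p>0$, and let $W\subset X\smallsetminus\{x\}$ be a finite subscheme. Suppose that there is $\theta<1$ such that for infinitely many $q$ there are $t\geq 0$ and a nonzero $f\in H^0(X,I_W^{[q]}\otimes L^t)$ for which $\alpha=\nu(f)$ satisfies
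$$\alpha_i\leq q-1\ \text{ for all }i\qquad\text{and}\qquad t+\frac{(n+\ell)q-|\alpha|}{\epsilon}\leq\theta q.$$
Then $I_W\otimes\omega_X\otimes L$ separates $\ell$-jets at $x$.
\end{lemma}

\begin{proof}
Choose a positive $\epsilon'<\epsilon$ such that $\delta:=1-\theta-(n+\ell)(1/\epsilon'-1/\epsilon)$ is positive. With $j=(n+\ell)q-|\alpha|$, we have
$$q-t\geq (1-\theta)q+j/\epsilon\geq \delta q+j/\epsilon'.$$
Taking $q$ large, we deduce from Lemma~\ref{jets} that $\omega_X\otimes L^{q-t}$ separates $j$-jets at $x$. For every $\beta$ with $|\beta|\leq\ell$, this bundle thus has a section $g_\beta$ with $\nu(g_\beta)=q\beta+(q-1)\one-\alpha$. Then $\nu(fg_\beta)=q\beta+(q-1)\one$. The map $\beta\mapsto q\beta+(q-1)\one$ is strictly increasing, so (\ref{eq_trace_local}) gives $\nu(T^e(fg_\beta))=\beta$. The sections $T^e(fg_\beta)$ of $I_W\otimes\omega_X\otimes L$ therefore give a basis of $\cO_X/\frm_x^{\ell+1}$.
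\end{proof}

\begin{proposition}\label{graded}
Suppose that ${\rm char}(k)=p>0$, and let $W\subset X\smallsetminus\{x\}$ be a finite subscheme. Let $(\fra_m)_{m\geq 1}$ be ideals of finite subschemes of $X\smallsetminus\{x\}$ such that
\begin{enumerate}
\item[a)] $\fra_m\fra_{m'}\subseteq\fra_{m+m'}$ for all $m$ and $m'$,
\item[b)] $\fra_m\subseteq I_W^{[q]}$ whenever $m\geq nq$,
\item[c)] ${\rm length}(\cO_X/\fra_m)\leq(\rho+o(1))m^n/n!$.
\end{enumerate}
If {\rm (\ref{eq_condition})} holds, then $I_W\otimes\omega_X\otimes L$ separates $\ell$-jets at $x$.
\end{proposition}

\begin{proof}
By (\ref{eq_condition2}) and Lemma~\ref{jets}, there are $b$ and $d$ such that $\frm_x^b\otimes L^d$ is globally generated and
$$n\sigma+\frac{\rho d}{b}+\frac{\ell}{\epsilon}<1.$$
We apply Lemma~\ref{slab} to $B_m$ and $\fra=\fra_{m+b}$, and put
$$G=\prod_{\alpha\in B_m}f_\alpha,\qquad t_0=\sum_{\alpha\in B_m}t_\alpha,\qquad M=(m+b)\cdot\#B_m.$$
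By a), $G$ is a section of $\fra_M\otimes L^{t_0}$. The set $B_m$ is invariant under permutations of the coordinates. Hence $\nu(G)=c\one$, where $nc=\sum_{\alpha\in B_m}|\alpha|$. Note that $M\geq nc+1$, and that $c\sim bm^n/n!$ as $m\to\infty$. Lemmas~\ref{slab} and \ref{average}, together with c), give
$$\frac{t_0}{c}\leq\frac1c\sum_{\alpha\in B_m}\tau(\alpha)+\frac{d}{c}\cdot{\rm length}(\cO_X/\fra_{m+b})\leq n\sigma+\frac{\rho d}{b}+o(1).$$
We can thus fix $m\geq 1$ and $\theta$ such that $t_0/c+\ell/\epsilon<\theta<1$.

For $q\gg 0$, let $i=\lfloor(q-1)/c\rfloor$, so that $q-c\leq ic\leq q-1$. We have
$$iM\geq i(nc+1)\geq nq-nc+i\geq nq.$$
By a) and b), $f=G^i$ is a section of $I_W^{[q]}\otimes L^{it_0}$. Moreover, $\nu(f)=ic\one$, and for $q\gg 0$
$$it_0+\frac{(n+\ell)q-nic}{\epsilon}\leq\left(\frac{t_0}{c}+\frac{\ell}{\epsilon}\right)q+\frac{nc}{\epsilon}\leq\theta q.$$
We conclude by Lemma~\ref{criterion}.
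\end{proof}

For a smoothable $W$, we obtain the ideals $\fra_m$ as limits of ideals of fat points.

\begin{lemma}\label{smoothable}
If ${\rm char}(k)=p>0$ and $W\subset X\smallsetminus\{x\}$ is smoothable of length $r$, then there are ideals $\fra_m$ as in Proposition~\ref{graded}, with $\rho=r$.
\end{lemma}

\begin{proof}
There are a smooth connected curve $C$, a point $0\in C$, and a closed subscheme $\cW\subset X\times C$ that is finite and flat over $C$, has fiber $W$ over $0$, and is \'etale over $C^\circ=C\smallsetminus\{0\}$. Let $\cI$ be its ideal. Over $C^\circ$, the scheme $\cW$ is smooth of codimension $n$. Thus on $X\times C^\circ$ the ideal $\cI$ is locally generated by $n$ elements, and $\cI^m$ defines a scheme that is finite and flat over $C^\circ$ of degree $r\binom{m+n-1}{n}$.

Let $\cI_m$ be the ideal of the closure of this scheme in $X\times C$. It consists of the functions whose restriction to $X\times C^\circ$ lies in $\cI^m$, so $\cI_m\cI_{m'}\subseteq\cI_{m+m'}$. The closure is flat over $C$ and has the same support as $\cW$. Hence $\fra_m:=\cI_m\cdot\cO_{X\times\{0\}}$ defines a subscheme of length $r\binom{m+n-1}{n}$ with the same support as $W$. This gives a) and c).

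If $m\geq nq$, then $\cI^m\subseteq\cI^{[q]}$ on $X\times C^\circ$, by the pigeonhole principle. A local parameter $z$ of $C$ at $0$ is a nonzerodivisor modulo $\cI$. Since the Frobenius morphism of $X\times C$ is flat, $z^q$ is a nonzerodivisor modulo $\cI^{[q]}$. It follows that $\cI_m\subseteq\cI^{[q]}$ on all of $X\times C$. Restricting to $X\times\{0\}$, we obtain b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{usual}]
We begin with i), iii), and iv) in characteristic $p>0$. Part i) follows from Proposition~\ref{graded} and Lemma~\ref{smoothable}.

For iii), we apply Proposition~\ref{graded} to $\fra_m=\prod_i\frm_{w_i}^{\lceil(n+\ell_i)m/n\rceil}$. Conditions a) and c) are clear. If $|\alpha|\geq(n+\ell_i)q$, then $\sum_j\lfloor\alpha_j/q\rfloor>|\alpha|/q-n\geq\ell_i$. Therefore $\frm_{w_i}^{(n+\ell_i)q}\subseteq(\frm_{w_i}^{\ell_i+1})^{[q]}$, which gives b).

For iv), choose $\epsilon'$ with $n+r\sqrt n+\ell<\epsilon'<\epsilon$, and let $b$ and $d$ be as in Lemma~\ref{jets}. Given $q$, let $Q=\{0,\ldots,q-1\}^n$, and choose $m\geq 0$ such that $N=\#(B_m\cap Q)$ is maximal. We claim that
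\begin{equation}\label{eq_slice}
N\geq\frac{bq^n}{\sqrt{nq^2+b^2}}.
\end{equation}
Indeed, let $\alpha\in Q$ and $\zeta\in[0,b)$ be independent and uniformly distributed. The variable $|\alpha|+\zeta$ has variance $(n(q^2-1)+b^2)/12$, and its density is bounded by $D=N/(bq^n)$. Among densities bounded by $D$, the uniform one on an interval of length $1/D$ has the least variance, namely $1/(12D^2)$. This proves (\ref{eq_slice}).

We now apply Lemma~\ref{slab} with $\fra=I_W^{[q]}$, so that $\lambda=rq^n$. Some $\alpha\in B_m\cap Q$ satisfies $t_\alpha-\tau(\alpha)\leq drq^n/N$. Using (\ref{eq_tau}), (\ref{eq_slice}), and $d/b<1/\epsilon'$, we get
$$t_\alpha+\frac{(n+\ell)q-|\alpha|}{\epsilon}\leq\frac{n+\ell+r\sqrt n}{\epsilon'}\,q+O(1).$$
The coefficient of $q$ is less than $1$, so Lemma~\ref{criterion} applies to the sections $f_\alpha$.

Next, we deduce i), iii), and iv) in characteristic zero. For fixed $(L^n)$, the left-hand side of (\ref{eq_condition2}) is
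$$\frac{n-1+\rho+\ell}{\epsilon}+\frac{\epsilon^{n-1}}{(L^n)},$$
which is a continuous nonincreasing function of $\epsilon$ on $(0,(L^n)^{1/n}]$. In each case we can therefore find $j$ and $m$ such that $L^m$ separates $j$-jets at $x$, and such that the hypothesis holds with $\epsilon$ replaced by any number between $j/m$ and $(L^n)^{1/n}$. Spread out $X$, $L$, $x$, and $W$ over a finitely generated subring $R$ of $k$, together with a smoothing of $W$ in case i) and the points $w_i$ in case iii). After inverting an element of $R$, we may assume that all these data retain their properties on the geometric fibers, that $L^m$ separates $j$-jets at $x$ on each of them, and that the formation of $H^0(X,I_W\otimes\omega_X\otimes L)$ commutes with base change. The hypothesis then holds on the geometric fiber over any closed point of ${\rm Spec}(R)$. The cokernel of the map to $\ell$-jets is a finite $R$-module that vanishes modulo every maximal ideal, by the positive characteristic case. Hence it is zero.

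Finally, we prove ii). Put $A=\omega_X\otimes L$ and suppose that the conclusion fails. Then some nonzero linear form $\eta$ on the space of $\ell$-jets at $x$ vanishes on $H^0(X,I_W\otimes A)$. As a form on $H^0(X,A)$, it is thus induced by a linear form $\eta'$ on $H^0(W,A\vert_W)$, a space that we identify with $\cO_W$. Let $W'\subseteq W$ be defined by the largest ideal contained in ${\rm Ker}(\eta')$. The pairing $(u,v)\mapsto\eta'(uv)$ on $\cO_{W'}$ is nondegenerate, so $W'$ is Gorenstein (or empty). A finite Gorenstein subscheme of a smooth variety of dimension at most $3$ is smoothable, in every characteristic (see \cite[\S 1.2]{BJ}). Since $W'$ has length at most $r$ and $\eta$ vanishes on $H^0(X,I_{W'}\otimes A)$, this contradicts i).
\end{proof}

\begin{remark}
If ${\rm char}(k)\neq 2,3$, then every Gorenstein scheme of length at most $13$ is smoothable \cite{CJN}. Smoothability can be checked on connected components and does not depend on the embedding in a smooth variety \cite[Theorem~1.1]{BJ}. In these characteristics, the proof of ii) therefore applies in every dimension when each connected component of $W$ has length at most $13$.
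\end{remark}

\section{Optimality of the bounds}

We first show that Corollary~\ref{ordered} cannot be improved, even if one is willing to raise some of the bounds in order to lower another.

\begin{theorem}\label{optimal}
Suppose that ${\rm char}(k)=p>0$. Fix $n\geq 2$, positive integers $r_1,\ldots,r_N$, and real numbers $a_1\leq\ldots\leq a_N$. The following are equivalent.
\begin{enumerate}
\item[i)] Whenever $L$ is ample on a smooth projective $n$-dimensional variety $X$, and $Z_1,\ldots,Z_N$ are subschemes of lengths $r_1,\ldots,r_N$ supported at distinct points $x_i$ with $\epsilon_F(L;x_i)>a_i$, the bundle $\omega_X\otimes L$ separates $Z_1\cup\ldots\cup Z_N$.
\item[ii)] We have $a_i\geq r_1+\ldots+r_i$ for every $i$.
\end{enumerate}
\end{theorem}

The examples that we need are ruled surfaces. Let $E$ be an elliptic curve and $Z$ an effective divisor on $E$ of degree $R\geq 1$. Fix an integer $M\geq\max\{R,4\}$ and a line bundle $P$ of degree $0$ on $E$ such that $P^j$ is nontrivial for $0<j<M$. Let $\pi\colon S\to E$ be the $\PP^1$-bundle that compactifies the total space of $P$. We denote by $D$ the zero section and by $D'$ the section at infinity, and we view $Z$ as a subscheme of $D$. Then
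$$\cO_S(D)\simeq\pi^*P\otimes\cO_S(D')\qquad\text{and}\qquad\omega_S\simeq\cO_S(-D-D').$$
We put $A=P\otimes\cO_E(Z)$ and $H=\cO_S(MD')\otimes\pi^*A$.

\begin{lemma}\label{ruled}
The line bundle $H$ is ample and has the following properties.
\begin{enumerate}
\item[i)] $\omega_S\otimes H$ does not separate $Z$.
\item[ii)] If $x\in D$ and $tR>q$, then $H^t$ separates $q$-Frobenius jets at $x$.
\item[iii)] If $x\notin D\cup D'$, then $\epsilon(H;x)\geq\sqrt M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a fiber of $\pi$. The divisors $D\equiv D'$ and $\Phi$ are nef, of square zero, and $(D\cdot\Phi)=1$. An integral curve $C$ is thus numerically equivalent to $aD+b\Phi$ for integers $a,b\geq 0$, not both zero. We have $(H\cdot C)=aR+bM>0$ and $(H^2)=2MR>0$, so $H$ is ample.

The restriction of $\omega_S\otimes H$ to $D$ is $\cO_E(Z)$. Its space of sections has dimension $R$ and contains a nonzero section vanishing on $Z$. This proves i).

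Let $z$ be the section of $\pi^*P\otimes\cO_S(D')$ that defines $D$. For $0\leq j\leq tM$, the space $H^0(S,H^t)$ contains $z^j\cdot H^0(E,A^t\otimes P^{-j})$. If $tR>q$, then $tM>q$, and $A^t\otimes P^{-j}$ separates $(q-1)$-jets at every point of $E$. If $w$ is a local parameter of $E$ at $\pi(x)$, these sections therefore span $\cO_{S,x}/(z^q,w^q)$. This proves ii).

For iii), let $C\equiv aD+b\Phi$ be an integral curve with multiplicity $\mu\geq 1$ at $x$. By adjunction, its arithmetic genus is $(a-1)b+1$, and so
$$\mu(\mu-1)\leq 2(a-1)b+2.$$
If $a=0$, then $C$ is a fiber and $(H\cdot C)/\mu=M$. If $b=0$, then $\mu\leq 2$ and $C$ is disjoint from $D$ and $D'$. Write $\cO_S(C)\simeq\cO_S(aD)\otimes\pi^*B$. Restricting to $D'$ and then to $D$, we see that $B$ and $P^a$ are trivial. Hence $a\geq M$ and $(H\cdot C)/\mu\geq M/2$. If $a,b\geq 1$, then $\mu\leq 2\sqrt{ab}$, while $(H\cdot C)\geq a+bM\geq 2\sqrt{abM}$. In all cases $(H\cdot C)/\mu\geq\sqrt M$.
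\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Corollary~\ref{ordered} shows that ii) implies i). Conversely, suppose that $a_i<R:=r_1+\ldots+r_i$ for some $i$. We carry out the above construction with $Z=r_1x_1+\ldots+r_ix_i$, for distinct points $x_1,\ldots,x_i$ of $E$, and with $M$ so large that $\sqrt M>na_N$. Let
$$X=S\times(\PP^1)^{n-2}\qquad\text{and}\qquad L=H\boxtimes\cO(M,\ldots,M),$$
and identify $S$ with a fiber of the second projection. For $j\leq i$, let $Z_j$ be the divisor $r_jx_j$ on $D$. For $j>i$, choose distinct points $x_j\in S\smallsetminus(D\cup D')$ and any subschemes $Z_j$ of length $r_j$ supported at them.

Suppose that $j\leq i$. By Lemma~\ref{ruled}~ii) and the K\"unneth formula, $L^t$ separates $q$-Frobenius jets at $x_j$ whenever $tR>q$. Hence $\epsilon_F(L;x_j)\geq R>a_j$. Suppose now that $j>i$. An exterior product of line bundles that separate $\ell$-jets again separates $\ell$-jets, so Lemma~\ref{ruled}~iii) gives $\epsilon(L;x_j)\geq\sqrt M$. By Proposition~\ref{from_MS}~ii), we get $\epsilon_F(L;x_j)\geq\sqrt M/n>a_j$. On the other hand, $\omega_X\otimes L$ restricts to $\omega_S\otimes H$ on $S$. It thus does not separate $Z_1\cup\ldots\cup Z_i$, and i) fails.
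\end{proof}

We end with two examples concerning Theorem~\ref{usual}.

\begin{example}
Let $X=\PP^n$ and $L=\cO(n+r+\ell)$, and let $W$ consist of $r$ points, different from $x$, on a line through $x$. For $\rho=r$, the two sides of (\ref{eq_condition}) are equal. The bundle $\omega_X\otimes L$ has degree $r+\ell-1$ on the line, so $I_W\otimes\omega_X\otimes L$ does not separate $\ell$-jets at $x$. Thus parts i) and ii) of Theorem~\ref{usual} are sharp.
\end{example}

\begin{example}
In Theorem~\ref{usual}~iii), the number $\rho$ is not linear in the $\ell_i$. This cannot be avoided when the hypothesis is made only at $x$. Let $b\geq 2$, and let $C$ be an integral plane curve of degree $b+1$ with a point $w$ of multiplicity $b$. The non-integral curves of this degree form a closed subset of codimension at least $2$. A general pencil through $C$ therefore has only integral members, and its base scheme is reduced. Let $X$ be the blow-up of the base scheme. It is fibered over $\PP^1$, with $C$ as a fiber, and any exceptional curve $E$ is a section.

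Put $a=b^2+1$ and $L=\cO_X(aE+MC)$, with $M\geq 2a$. The divisor $E+C$ is nef. Hence $(L\cdot C')\geq a(C\cdot C')$ for every curve $C'$, while every fiber has degree $a$ and $(L^2)=2aM-a^2$. It follows that $L$ is ample and that $\epsilon(L;x)=a$ at every smooth point $x$ of $C$. We have
$$\deg(\omega_X\otimes L\vert_C)=b(b-1)-2+a<b(2b-1).$$
Every section of $\frm_w^{2b-1}\otimes\omega_X\otimes L$ thus vanishes on $C$, and in particular at $x$. Here $n=2$, $\ell=0$, and $\ell_1=2b-2$, so $\rho=b^2$. As $M\to\infty$, the left-hand side of (\ref{eq_condition}) tends to $b^2+1$, which is the right-hand side. For these fat points, $\rho$ therefore cannot be replaced by any smaller number.
\end{example}

\end{document}
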